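\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Sharp $T1$ theorems in the Dunkl setting]{Sharp $T1$ theorems on $L^2$ and on the Hardy spaces $H^p$, $0<p\le1$, in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 42B30, 42B35}
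\keywords{Dunkl--Calder\'on--Zygmund singular integral, $T1$ theorem, Hardy space, Weyl chamber}

\begin{abstract}
The $T1$ theorems of Tan, Han, Han, Lee and Li concern kernels that are damped at the reflected singularities by a power of $d(x,y)/\|x-y\|$, where $d$ is the distance between orbits. We allow a general damping factor, or none, and Dini regularity. On $L^2$ we determine which finite systems of regular test functions give a $T1$ theorem. The function $1$ suffices exactly when the factor satisfies the Dini condition. Otherwise the least number of test functions is the order of the reflection group. On the Dunkl--Hardy space $H^p$ we give a necessary and sufficient testing condition for every $0<p\le1$, with no damping factor and with the optimal modulus of regularity. We also find the exact damping under which $T^*1=0$ is sufficient, throughout the range $\NN/(\NN+1)<p\le1$.
\end{abstract}

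\maketitle
\tableofcontents

\section{Introduction and statement of main results}

In the Dunkl setting a kernel $K(x,y)$ may be singular whenever $x$ and $y$ lie on the same orbit of a finite reflection group. This paper determines how the singularities off the diagonal enter the $T1$ theorem, first on $L^2$ and then on the Hardy spaces.

\subsection{Background and questions}

Let $R\subset\R^N$ be a root system with $\|\alpha\|^2=2$ for $\alpha\in R$. Let $G$ be the group generated by the reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$, and let $\kappa\ge0$ be a $G$-invariant function on $R$. Put
\[
d\omega=w\,dx,\qquad w(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{\kappa(\alpha)},\qquad \NN=N+\sum_{\alpha\in R}\kappa(\alpha).
\]
Balls are Euclidean, and
\begin{equation}\label{vol}
V(x,r):=\omega(B(x,r))\sim r^N\prod_{\alpha\in R}(|\langle\alpha,x\rangle|+r)^{\kappa(\alpha)}.
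\end{equation}
The norms $\|f\|_p$, the bilinear pairing $\langle f,g\rangle$ and the transpose $T^*$ refer to $\omega$. Convolutions are the ordinary ones, with respect to $dx$. Since $w\in A_\infty$, the measures $\omega$ and $dx$ define the same space $BMO$ \cite{MW}.

We write $\cO(E)=\bigcup_{\sigma\in G}\sigma E$ and $d(x,y)=\min_{\sigma\in G}\|x-\sigma y\|$. Let $\Omega$ be the complement of the walls $\alpha^\perp$, and let $\rho(x)$ be the distance from $x$ to the walls. The $|G|$ components of $\Omega$ are the chambers. If $x$ and $y$ lie in the closure of one chamber, then $d(x,y)=\|x-y\|$. See \cite{Hu} for the basic facts on reflection groups.

Tan, Han, Han, Lee and Li \cite{THHLL} studied operators whose kernels satisfy, for some $0<\varepsilon\le1$,
\[
|K(x,y)|\lesssim\frac1{V(x,d(x,y))}\Big(\frac{d(x,y)}{\|x-y\|}\Big)^{\varepsilon},
\]
together with H\"older estimates of order $\varepsilon$ that contain the same last factor. Extending the theorem of David and Journ\'e \cite{DJ}, they proved the following.
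\begin{itemize}
\item[(I)] $T$ is bounded on $L^2$ if and only if $T$ is weakly bounded and $T1,T^*1\in BMO$.
\item[(II)] If $T$ is bounded on $L^2$ and $\NN/(\NN+\varepsilon)<p\le1$, then $T$ is bounded on the Dunkl--Hardy space $H^p$ if and only if $T^*1=0$.
\end{itemize}

Their class contains many Dunkl convolution operators \cite{DH1}, and (II) has been extended to variable exponents with the same lower bound \cite{Tan}. For $G$-invariant functions and Lebesgue measure, a $T1$ theorem with respect to $d$ is proved in \cite{HLTWW}. Han, Lee, Li, Sawyer and Wu \cite{HLLSW} treated truncations of a Calder\'on commutator by lifting them to one chamber and testing on the indicators of the chambers. Dziuba\'nski and Hejna-{\L}y\.zwa obtained a multiplier theorem \cite{DH2} and an atomic decomposition \cite{DH3} for $H^p$ in the full range $0<p\le1$.

We consider three questions. What replaces (I) and (II) when the factor $(d(x,y)/\|x-y\|)^\varepsilon$ is absent? How much of this factor do (I) and (II) need? What is the criterion for smaller $p$?

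\subsection{Statement of main results}

A \emph{profile} is a nondecreasing function $\phi:(0,1]\to(0,1]$ with $\phi(t)\lesssim\phi(t/2)$. Put
\[
\Phi(t)=\int_0^t\phi(u)\frac{du}u,\qquad \cK(x,y)=\frac1{V(x,d(x,y))}\,\phi\Big(\frac{d(x,y)}{\|x-y\|}\Big).
\]
We call $\phi$ \emph{Dini} if $\Phi(1)<\infty$. Set $G_\phi=\{e\}$ if $\phi$ is Dini, and $G_\phi=G$ otherwise. We have $\cK(x,y)\sim\cK(y,x)$, and summation over dyadic values of $d$ gives
\begin{equation}\label{mirror}
\int_{d(x,y)<t,\ \|x-y\|\ge D}\cK(x,y)\,d\omega(x)\lesssim\Phi(t/D),\qquad 0<t\le D.
\end{equation}
We say that $T$ \emph{has a kernel $K$ with profile $\phi$} if $|K|\lesssim\cK$ and
\[
\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\,d\omega(y)\,d\omega(x)
\]
whenever $f,g\in C_c^\infty(\R^N)$ and $\supp g\cap\sigma(\supp f)=\emptyset$ for all $\sigma\in G_\phi$. The choice $\phi\equiv1$ gives the largest class, with no damping.

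A \emph{modulus of order $s$} is a nondecreasing function $\theta:(0,1]\to(0,\infty)$ such that $t^{-s-1}\theta(t)$ is nonincreasing.

\subsubsection{The $T1$ theorem on $L^2$}

\begin{definition}
Let $\theta$ be a modulus of order $0$ with $\int_0^1\theta(t)\,dt/t<\infty$. The class $SIO(\theta,\phi)$ consists of the continuous operators $T:C_c^\infty(\R^N)\to\mathcal D'(\R^N)$ that have a kernel with profile $\phi$ satisfying
\begin{equation}\label{reg}
|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\lesssim\theta\Big(\frac{\|y-y'\|}{d(x,y)}\Big)\cK(x,y)
\end{equation}
for $0<\|y-y'\|\le d(x,y)/2$. We write $T\in WBP$ if $|\langle Tf,g\rangle|\lesssim V(z,r)$ whenever $\sigma\in G$, $f\in C_c^\infty(B(\sigma z,r))$, $g\in C_c^\infty(B(z,r))$ and $|\nabla f|,|\nabla g|\le1/r$.
\end{definition}

Call $b\in C^\infty(\Omega)$ \emph{regular} if $|b|+\rho|\nabla b|$ is bounded. Constants and indicators of chambers are regular. For $g\in C_c^\infty(\Omega)$ with $\int g\,d\omega=0$, choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\cO(\supp g)$ and set
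\begin{equation}\label{defTb}
\langle Tb,g\rangle=\langle T(\chi b),g\rangle+\int(1-\chi(y))b(y)\Big(\int K(x,y)g(x)\,d\omega(x)\Big)d\omega(y).
\end{equation}
This converges by \eqref{reg} and does not depend on $\chi$. We write $Tb\in BMO$ if it is the pairing of $g$ with a fixed $BMO$ function.

\begin{theorem}\label{thmL2}
Let $b_1,\dots,b_M$ be regular. The following statements are equivalent.
\begin{itemize}
\item[(A)] An operator $T\in SIO(\theta,\phi)$ extends to a bounded operator on $L^2$ if and only if $T\in WBP$ and $Tb_i,T^*b_i\in BMO$ for $1\le i\le M$.
\item[(B)] Uniformly in $x\in\Omega$ and in the complex numbers $c_\sigma$,
\[
\sum_{i=1}^M\Big|\sum_{\sigma\in G_\phi}c_\sigma b_i(\sigma x)\Big|\gtrsim\sum_{\sigma\in G_\phi}|c_\sigma|.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
The indicators of the $|G|$ chambers satisfy \textup{(A)} for every profile, including $\phi\equiv1$. The single function $1$ satisfies \textup{(A)} if and only if $\phi$ is Dini. If $\phi$ is not Dini, no system of fewer than $|G|$ regular functions satisfies \textup{(A)}.
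\end{corollary}

Statement (I) is the case $\theta(t)=\phi(t)=t^\varepsilon$, $M=1$, $b_1=1$. For H\"older kernels, the first sentence of the corollary is implicit in the method of \cite{HLLSW}. The Dini condition on $\theta$ is reached by reduction to the Euclidean theorem of K.~Li \cite{Li}.

\subsubsection{The $T1$ theorem on $H^p$}

Fix $0<p\le1$, and put
\[
\lambda=\frac1p-1,\qquad s=\lfloor\NN\lambda\rfloor .
\]
Let $\cP_s$ be the space of polynomials of degree at most $s$. The space $H^p$ is recalled in Section 3. For a modulus $\theta$ of order $s$ write $\theta_l=\theta(2^{-l})$ and $\Theta_k=\sum_{l\ge k}2^{(l-k)s}\theta_l$. Our regularity assumption is
\begin{equation}\label{theta}
\sum_{k\ge0}\big(2^{k\NN\lambda}\Theta_k\big)^p<\infty .
\end{equation}
For $\theta(t)=t^\varepsilon$ it says that $p>\NN/(\NN+\varepsilon)$. For $p=1$ it is the familiar log-Dini condition; see \cite{Ky}. Proposition \ref{sharp} shows that it cannot be weakened.

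\begin{definition}
The class $CZ_p(\theta,\phi)$ consists of the bounded operators on $L^2$ that have a kernel with profile $\phi$ satisfying
\begin{equation}\label{taylor}
\inf_{q\in\cP_s}\ \sup_{y\in B(z,r)}|K(x,y)-q(y)|\lesssim\theta\Big(\frac r{d(x,z)}\Big)\cK(x,z),\qquad d(x,z)\ge2r .
\end{equation}
\end{definition}

For a ball $B$, let $\mathcal A(B)$ be the set of $f$ supported in $B$ with $\|f\|_2\le\omega(B)^{-1/2}$ and $f\perp\cP_s$. If $|F(x)|\lesssim(1+\|x\|)^s$, put
\[
\osc_BT^*F=\sup_{f\in\mathcal A(B)}|\langle Tf,F\rangle| .
\]
The integrals converge by \eqref{mol} below. This quantity is the $L^2$ mean oscillation of $T^*F$ on $B$, modulo $\cP_s$. We write $T^*F=0$ if it vanishes for every $B$.

Fix a chamber $\cC$, with set of simple roots $\Delta$. Let $z^+$ be the point of the orbit of $z$ that lies in $\overline\cC$. For $J\subset\Delta$ let $G_J$ be generated by the $\sigma_\alpha$, $\alpha\in J$. Put
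\[
\Gamma_J=\bigcup_{\tau\in G_J}\tau\cC,\qquad J(z,t)=\{\alpha\in\Delta:\langle\alpha,z^+\rangle\le t\}.
\]
Given $B=B(z,r)$, we always write $r_k=2^kr$, $V_k=V(z,r_k)$ and $J_k=J(z,r_k)$. Define
\[
W_{J,j}(B)=\Big(\sum_{k\ge0:\ J_k=J}\big[(V_k/V_0)^\lambda\,r_k^{-j}\big]^p\Big)^{1/p}.
\]

\begin{theorem}\label{thmHp}
Let $0<p\le1$, assume \eqref{theta}, and let $T\in CZ_p(\theta,1)$. Then $T$ is bounded on $H^p$ if and only if
\begin{itemize}
\item[(i)] $T^*x^\beta=0$ for $|\beta|\le s$, and
\item[(ii)] for all $J\subsetneq\Delta$, $\sigma\in G$ and $|\beta|\le s$,
\[
\sup_{B=B(z,r)}W_{J,|\beta|}(B)\,\osc_BT^*\big((x-\sigma z^+)^\beta\one_{\sigma\Gamma_J}\big)<\infty .
\]
\end{itemize}
\end{theorem}

These conditions involve only the finitely many functions $T^*(x^\beta\one_{\sigma\cC})$. For example, when $N=1$ and $p=1$, condition (ii) says that $\osc_{B(z,r)}T^*\one_{(0,\infty)}\lesssim1/\log(|z|/r)$ for $|z|>2r$.

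\subsubsection{When polynomials suffice}

We say that the \emph{polynomial criterion} holds in $CZ_p(\theta,\phi)$ if every operator of this class that satisfies (i) is bounded on $H^p$. This property depends on a second dimension. With $R_J=R\cap\operatorname{span}J$, put
\[
\NN'=N+\max_{J\subsetneq\Delta}\sum_{\alpha\in R_J}\kappa(\alpha),\qquad\gamma=\NN'\lambda,\qquad h=s-\lfloor\gamma\rfloor\ge0,
\]
and
\[
\Psi(t)=\begin{cases}t^\gamma,&\gamma\notin\mathbb Z,\\ t^\gamma\big(\log(e/t)\big)^{-1/p},&\gamma\in\mathbb Z.\end{cases}
\]

\begin{theorem}\label{thmPoly}
Let $0<p\le1$ and assume \eqref{theta}.
\begin{itemize}
\item[(a)] If $\Phi\lesssim\Psi$ on $(0,1]$, then the polynomial criterion holds in $CZ_p(\theta,\phi)$.
\item[(b)] If the polynomial criterion holds, then $\int_0^tu^{h-1}\phi(u)\,du\lesssim\Psi(t)$ on $(0,1]$.
\item[(c)] If $|G|=2$ and $\phi(t)=t^\delta$ with $\delta\ge0$, then the converse of \textup{(b)} is true.
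\end{itemize}
\end{theorem}

Thus $\Phi\lesssim\Psi$ is necessary and sufficient whenever $h=0$. This covers the whole range $\NN/(\NN+1)<p\le1$. In that range, $T^*1=0$ characterizes boundedness on $H^p$ exactly when
\[
\phi(t)\lesssim t^{\NN'(1/p-1)}\quad(p<1),\qquad\qquad\Phi(t)\lesssim\frac1{\log(e/t)}\quad(p=1).
\]
Since $\NN'\le\NN$, this contains (II). Part (c) shows that the additional moments present for smaller $p$ can lower the threshold. For $|G|=2$ and $h>\gamma$, no damping is needed at all. When $h\ge1$ we do not determine the exact threshold outside case (c). Theorem \ref{thmHp} has no such restriction.

Section 2 contains the proof of Theorem \ref{thmL2}. In Section 3 we compute the $H^p$ norm of a molecule concentrated on an orbit, and deduce Theorem \ref{thmHp}. Theorem \ref{thmPoly} is proved in Section 4.

\section{Singular integral operators and the $T1$ theorem on $L^2$}

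We split $T$ into local parts, on balls far from the walls, and a global part controlled by the size of the kernel. Such splittings are standard in the Bessel setting; see \cite{NS}. For the local parts we use the following result.

\begin{theorem}[K.~Li \cite{Li}]\label{thmLi}
Let $S:\mathcal S(\R^N)\to\mathcal S'(\R^N)$ be continuous, with kernel $k$ off the diagonal. Suppose that $|k(x,y)|\lesssim\|x-y\|^{-N}$ and that, for $\|y-y'\|\le\|x-y\|/2$,
\[
|k(x,y)-k(x,y')|+|k(y,x)-k(y',x)|\lesssim\theta\Big(\frac{\|y-y'\|}{\|x-y\|}\Big)\|x-y\|^{-N},
\]
where $\theta$ is increasing, subadditive and Dini. Suppose also that $|\int(Sf)g\,dx|\lesssim|Q|$ for smooth normalized bumps $f,g$ on any cube $Q$, and that $S1,S^*1\in BMO$. Then $S$ is bounded on $L^2(dx)$, with norm controlled by the constants in these hypotheses.
\end{theorem}

\subsection{The global part}

\begin{lemma}\label{schur}
For $c>0$, the kernel $\one_{\{d(x,y)\ge c\rho(x)\}}/V(x,d(x,y))$ defines a bounded operator on $L^2$.
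\end{lemma}

\begin{proof}
By \eqref{vol}, $w\lesssim t^{-N}V(x,t)$ on $B(x,t)$. Also $\rho(y)^{-1/2}\lesssim\sum_\alpha|\langle\alpha,y\rangle|^{-1/2}$. Since $\rho$ and $\omega$ are $G$-invariant,
\[
\int_{d(x,y)<t}\rho(y)^{-1/2}\,d\omega(y)\lesssim t^{-1/2}V(x,t).
\]
Summing over dyadic $t\ge c\rho(x)$, we see that the operator maps $\rho^{-1/2}$ to a function bounded by $C\rho^{-1/2}$. On the support of the kernel, $\rho(y)\le\rho(x)+d(x,y)\lesssim d(x,y)$, so the same is true of the transpose. Schur's test applies.
\end{proof}

\subsection{The commutation lemma and the local parts}

Let $T\in SIO(\theta,\phi)$ belong to $WBP$. Fix $z\in\Omega$, and put $r=\rho(z)/100$ and $B=B(z,r)$. For $x,y\in20B$ and $\sigma\in G$ we have $d(x,\sigma y)=\|x-y\|$ and
\begin{equation}\label{whit}
w(x)\sim w(z),\qquad|\nabla w(x)|\lesssim w(z)/r,\qquad V(x,\|x-y\|)\sim w(z)\|x-y\|^N .
\end{equation}
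If $\sigma\ne e$, then also $\|x-\sigma y\|\ge160r$. Put $T_\sigma f=T(f\circ\sigma^{-1})$; its kernel is $K(x,\sigma y)$. The next statement is a form of Meyer's commutation lemma \cite{M,DJS}.

\begin{lemma}\label{comm}
If $c\in C^\infty(20B)$ and $f,g\in C_c^\infty(12B)$, then
\[
|\langle T_\sigma(cf),g\rangle-\langle T_\sigma f,cg\rangle|\lesssim r\|\nabla c\|_\infty\|f\|_\infty\|g\|_1 .
\]
\end{lemma}

\begin{proof}
Decompose $f$ and $g$ by a smooth nonnegative partition of unity at a small scale $t$. There are $O(t^{-N})$ pairs of pieces whose supports meet. The expression is unchanged if a constant is subtracted from $c$, so each such pair contributes $O(t^{N+1})$ by weak boundedness. The other pairs are represented by the kernel. Together they contribute at most
\[
\iint|K(x,\sigma y)|\,|c(y)-c(x)|\,|f(y)g(x)|\,d\omega(y)\,d\omega(x).
\]
Use \eqref{whit} and let $t\to0$.
\end{proof}

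\begin{proposition}\label{local}
Assume \textup{(B)} and $Tb_i,T^*b_i\in BMO$. Then $|\langle T_\sigma f,g\rangle|\lesssim\|f\|_2\|g\|_2$ for $f,g\in C_c^\infty(3B)$, uniformly in $z$ and $\sigma$.
\end{proposition}

\begin{proof}
Take standard cutoffs $\xi\in C_c^\infty(12B)$ and $\zeta\in C_c^\infty(4B)$, equal to $1$ on $11B$ and on $3B$ respectively. Call a distribution on $5B$ \emph{good} if it is the restriction of a function $F$ with $\|F\|_{BMO}+|B|^{-1}\int_B|F|\,dx\lesssim1$. Functions that are $O(1)$ are good. Goodness is preserved under multiplication by smooth $c$ with $|c|+r|\nabla c|\lesssim1$ on $20B$.

We first show that $u_\sigma=T_\sigma\xi$ is good for every $\sigma$. If $\sigma\notin G_\phi$, then $\phi$ is Dini and $\sigma\neq e$. In this case $u_\sigma$ is given on $5B$ by the kernel, and it is $O(1)$ by \eqref{mirror}.

Put $\chi=\sum_{\sigma\in G}\xi\circ\sigma^{-1}$. For $x\in5B$, \eqref{reg} gives
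\[
\int|K(x,y)-K(z,y)|\,(1-\chi(y))\,d\omega(y)\lesssim1 .
\]
By \eqref{defTb}, $T(\chi b_i)$ therefore differs on $5B$ from the $BMO$ function $Tb_i$ by a constant plus $O(1)$. Weak boundedness gives $|\langle T(\chi b_i),\zeta\rangle|\lesssim\omega(B)$, which controls its mean. Hence $T(\chi b_i)$ is good. By Lemma \ref{comm},
\[
T(\chi b_i)=\sum_{\sigma\in G}T_\sigma\big((b_i\circ\sigma)\xi\big)=\sum_{\sigma\in G_\phi}(b_i\circ\sigma)u_\sigma+O(1)\quad\text{on }5B .
\]
By (B), the matrix $\mathbf b(x)=(b_i(\sigma x))_{i\le M,\,\sigma\in G_\phi}$ has the left inverse $(\overline{\mathbf b}{}^{\,t}\mathbf b)^{-1}\overline{\mathbf b}{}^{\,t}$. The entries $c$ of this inverse satisfy $|c|+r|\nabla c|\lesssim1$ on $20B$. Thus $u_\sigma$ is good for $\sigma\in G_\phi$ as well.

Now define $S$ by $\int(Sf)g\,dx=w(z)^{-1}\langle T_\sigma(\zeta f),\zeta g\rangle$. Its kernel is
\[
w(z)^{-1}(\zeta w)(x)\,K(x,\sigma y)\,(\zeta w)(y).
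\]
A modulus of order $0$ is subadditive and satisfies $t\lesssim\theta(t)$. So by \eqref{whit} and $T\in WBP$, the operator $S$ satisfies the kernel and bump conditions of Theorem \ref{thmLi}, with uniform constants. Lemma \ref{comm} gives
\[
S1=\frac{\zeta w}{w(z)}\,T_\sigma(\zeta\xi)=\frac{\zeta^2w}{w(z)}\,u_\sigma+O(1),
\]
and hence $\|S1\|_{BMO}\lesssim1$. After conjugation by the isometry $\sigma$, the transpose of $S$ is the operator built in the same way from $T^*$, $\sigma B$ and $\sigma^{-1}$. So $\|S^*1\|_{BMO}\lesssim1$ too. Theorem \ref{thmLi} and \eqref{whit} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmL2}: (B) implies (A)}

Suppose first that $T$ is bounded on $L^2$. Then $T\in WBP$ by the Cauchy--Schwarz inequality. Given $b\in L^\infty$ and a ball $B$, split $b$ into its parts on $\cO(2B)$ and off $\cO(2B)$. The $L^2$ bound controls the image of the first part on $B$, and \eqref{reg} controls the oscillation of the image of the second. As in \cite{THHLL}, this gives $Tb,T^*b\in BMO$.

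Conversely, assume the testing conditions. Take a Whitney cover of $\Omega$ by balls $B_j=B(z_j,\rho(z_j)/100)$ such that the $3B_j$ have bounded overlap, and a nonnegative partition of unity $\psi_j\in C_c^\infty(B_j)$. Let $\zeta_j\in C_c^\infty(3B_j)$ satisfy $0\le\zeta_j\le1$ and $\zeta_j=1$ on $2B_j$. Put $\chi_j=\sum_\sigma\zeta_j\circ\sigma^{-1}$. For $f,g\in C_c^\infty(\Omega)$,
\[
\langle Tf,g\rangle=\sum_j\langle T(\chi_jf),\psi_jg\rangle+\sum_j\langle T((1-\chi_j)f),\psi_jg\rangle .
\]
The first sum is $O(\|f\|_2\|g\|_2)$ by Proposition \ref{local} and bounded overlap. The second involves the kernel only where $d(x,y)\ge\rho(x)/101$, so it obeys the same bound by Lemma \ref{schur}.

Finally, let $f,g\in C_c^\infty(\R^N)$, and decompose them by a smooth partition of unity at a small scale $t$. Only $O(t^{1-N})$ pieces meet a wall. Consider the pairings of one such piece with all pieces of the other function. Use weak boundedness for pieces at orbit distance at most $t$, and the size of $K$ for the rest. The absolute values then add up to $O(t^N\log(1/t))$. Deleting all pieces that meet a wall thus changes $\langle Tf,g\rangle$ by $O(t\log(1/t))$. Let $t\to0$. \qed

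\subsection{Proof of Theorem \ref{thmL2}: (A) implies (B)}

The counterexample is a sum of averaging operators multiplied by lacunary exponentials, in the spirit of Ching's example \cite{Ch}. Each average is spread over so many scales that its kernel is as small as the profile requires. Here and in Section 4, $\eta\ge0$ is a fixed smooth function supported in $\{1/2<\|x\|<1\}$ with $\int\eta\,dx=1$, and $\eta_t=t^{-N}\eta(\cdot/t)$.

Suppose that (B) fails, and let $n\ge1$. By continuity there are a ball $U=B(x_0,r)$ with $r\le\rho(x_0)/100$, and numbers $c_\sigma$ with $\sum_{\sigma\in G_\phi}|c_\sigma|=1$, such that
\[
|\Pi b_i|\le1/n\ \text{ on }U\text{ for all }i,\qquad\text{where }\ \Pi f=\sum_{\sigma\in G_\phi}c_\sigma\,f\circ\sigma .
\]
Let $D$ be the diameter of $\cO(U)$. For large $l$ put $\phi_l=1$ if $\phi$ is Dini, and $\phi_l=\phi(2^{-l}/D)$ otherwise. In both cases $\sum_l\phi_l=\infty$.

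Let $\psi\in C_c^\infty(\frac12U)$ be a standard bump. Choose integers $l_1<\dots<l_{n+1}$, and put $L_j=2^{l_j}$. We require $L_1\ge4/r$, and we take the gaps so large that two further conditions hold. First, there are numbers $0\le a_l\le\phi_l$ with $\sum_{l_j\le l<l_{j+1}}a_l=1$ for each $j\le n$. Second,
\begin{equation}\label{lac}
\Big\|\psi\sum_{j=1}^ne^{iL_jx_1}\Big\|_2^2\ge\frac n2\|\psi\|_2^2,
\end{equation}
which is possible by the Riemann--Lebesgue lemma. Define
\[
v_j=\sum_{l_j\le l<l_{j+1}}a_l\eta_{2^{-l}},\qquad Sf=\psi\sum_{j=1}^ne^{iL_jx_1}(v_j*f),\qquad T_n=\Pi^*S\,\Pi .
\]
The following estimates are uniform in $n$.

\emph{Kernel.} The kernel of $T_n$ is smooth and supported in the sets $\tau U\times\sigma U$, with $\tau,\sigma\in G_\phi$. For $x,y\in U$ its value at $(\tau x,\sigma y)$ is
\[
c_\tau c_\sigma\,\frac{\psi(x)}{w(y)}\sum_je^{iL_jx_1}v_j(x-y).
\]
The functions $\eta_{2^{-l}}$ have disjoint supports, and $L_j\le1/\|x-y\|$ where $v_j(x-y)\ne0$. Also $d(\tau x,\sigma y)=\|x-y\|$ and $\|\tau x-\sigma y\|\le D$. In the Dini case only $\tau=\sigma=e$ occurs. By \eqref{whit} we obtain $|K|+d\,|\nabla K|\lesssim\cK$ in both cases. This implies \eqref{reg}.

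\emph{Weak boundedness.} Let $f,g$ be as in the definition of $WBP$, with centre $z$ and radius $t$. Then
\[
\langle T_nf,g\rangle=\sum_jI_j,\qquad I_j=\int e^{iL_jx_1}\psi w\,(\Pi g)\,(v_j*\Pi f)\,dx .
\]
We use in turn $\int v_j\,dx=1$, the bound $v_j\lesssim L_{j+1}^N$, and one integration by parts. This gives
\[
|I_j|\lesssim V(z,t)\min\Big\{1,\ (L_{j+1}t)^N,\ \frac1{L_jt}+\frac1{L_jr}\Big\}.
\]
Take the second bound if $L_{j+1}t<1$, and the third if $L_jt\ge1$. At most one $j$ remains. Hence $\sum_j|I_j|\lesssim V(z,t)$.

\emph{Tests.} The kernel of $S$ is supported in $U\times U$, and $S$ and $S^*$ have norm $O(n)$ on $L^\infty(U)$. Hence $\|T_nb_i\|_\infty+\|T_n^*b_i\|_\infty\lesssim1$.

\emph{Norm.} Choose $\sigma$ with $|c_\sigma|\ge1/|G|$ and apply $T_n$ to $\one_{\sigma U}$. By \eqref{lac}, $\|T_n\|_{L^2\to L^2}\gtrsim\sqrt n$.

For $\epsilon\in\ell^1$, the operator $T_\epsilon=\sum_n\epsilon_nT_n$ therefore belongs to $SIO(\theta,\phi)$ and to $WBP$. Dominated convergence in \eqref{defTb} gives $T_\epsilon b_i,T^*_\epsilon b_i\in L^\infty$. Suppose that every $T_\epsilon$ were bounded on $L^2$. Then the continuous functionals $\epsilon\mapsto\langle T_\epsilon f,g\rangle$, with $f,g\in C_c^\infty$ and $\|f\|_2=\|g\|_2=1$, would be pointwise bounded on $\ell^1$. The Banach--Steinhaus theorem would give $\sup_n\|T_n\|_{L^2\to L^2}<\infty$, which is false. So (A) fails. \qed

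\smallskip
Corollary \ref{cor} follows at once. For the indicators of the chambers, $(b_i(\sigma x))_{i,\sigma\in G}$ is a permutation matrix. Moreover, (B) forces $M\ge|G_\phi|$.

\section{Molecules and the $T1$ theorem on $H^p$}

\subsection{The Dunkl--Hardy space}

The space $H^p$ is the completion of the set of $f\in L^2$ whose conical square function, formed with the Dunkl heat semigroup, lies in $L^p$. An \emph{atom} is a function $\omega(B)^{-\lambda}f$ with $f\in\mathcal A(B)$. We use two facts from \cite[Theorem 1.4 and Section 4]{DH3}, valid for every $0<p\le1$.
\begin{itemize}
\item $H^p$ is the space of sums $\sum c_ja_j$ of atoms, convergent in $\mathcal S'$, with $\|f\|_{H^p}^p\sim\inf\sum|c_j|^p$.
\item Each $f\in L^2\cap H^p$ is a sum $\sum c_j\mathbf a_j$, convergent in $L^2$, with $\sum|c_j|^p\lesssim\|f\|^p_{H^p}$. Here each $\mathbf a_j$ is a finite combination of atoms whose coefficients have uniformly bounded $\ell^p$ quasi-norm.
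\end{itemize}
For $p>\NN/(\NN+1)$ these are the atoms of the space $H^p_d$ of \cite{THHLL}. An operator bounded on $L^2$ is called bounded on $H^p$ if $\|Tf\|_{H^p}\lesssim\|f\|_{H^p}$ on $L^2\cap H^p$. By the two facts, this holds if and only if $\|Ta\|_{H^p}\lesssim1$ for all atoms $a$.

Let $\cM f(x)$ be the supremum of $|\langle f,\varphi\rangle|/V(x,t)$ over all $t>0$ and all $\varphi\in C_c^\infty(B(x,t))$ with $|\partial^\beta\varphi|\le t^{-|\beta|}$ for $|\beta|\le s+1$. Then
\begin{equation}\label{max}
\|\cM f\|_p\lesssim\|f\|_{H^p}.
\end{equation}
It suffices to check this for an atom $a$ on $B=B(z,r)$. On $2B$ use H\"older's inequality and the $L^2$ bound for the Hardy--Littlewood maximal function. For $r_k\le\|x-z\|<r_{k+1}$ and $k\ge1$, Taylor's formula gives $\cM a(x)\lesssim2^{-k(s+1)}V_0^{-\lambda}V_k^{-1}$. This annulus contributes $O(2^{-kp(s+1-\NN\lambda)})$ to $\|\cM a\|_p^p$, and these terms are summable.

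\subsection{Molecules concentrated on an orbit}

At scale $t$ the orbit of $z$ falls into clusters, one in each of the sets $\sigma\Gamma_{J(z,t)}$. The next lemma makes this precise.

\begin{lemma}\label{geom}
There are constants $C$ and $0<c_0\le1$ such that, for $z\in\overline\cC$, $t>0$ and $J=J(z,t)$:
\begin{itemize}
\item[(a)] $\|x-z\|\le d(x,z)+Ct$ for $x\in\overline{\Gamma_J}$;
\item[(b)] $B(\tau z,c_0t)\subset\overline{\Gamma_J}$ for $\tau\in G_J$;
\item[(c)] if $J\ne\Delta$, then $V(z,t)\le C(t/r)^{\NN'}V(z,r)$ for $0<r\le t$.
\end{itemize}
\end{lemma}

\begin{proof}
Each generator of $G_J$ moves $z$ by at most $\sqrt2\,t$, so $\|\tau z-z\|\le Ct$ for $\tau\in G_J$. If $x\in\tau\overline\cC$, then $d(x,z)=\|x-\tau z\|$. This gives (a).

The coefficients of a root in the basis $\Delta$ all have one sign. Hence $|\langle\alpha,z\rangle|\ge2c_0t$ for $\alpha\notin R_J$, with a suitable $c_0$. Now (c) follows from \eqref{vol}. Moreover, $B(z,c_0t)$ meets only walls $\alpha^\perp$ with $\alpha\in R_J$, and for these $\sigma_\alpha\in G_J$. Any chamber meeting this ball is reached from $\cC$ by crossing such walls one at a time, so it lies in $\Gamma_J$. This proves (b), because $\Gamma_J$ is $G_J$-invariant.
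\end{proof}

Fix $B=B(z,r)$. Put $A_0=\{x:d(x,z)<2r\}$, and $A_l=\{x:r_l\le d(x,z)<r_{l+1}\}$ for $l\ge1$. We call $m$ a \emph{molecule} for $B$ if
\begin{equation}\label{mol}
\|m\one_{A_l}\|_2\lesssim\theta_lV_l^{-1/2},\qquad l\ge0 .
\end{equation}
No cancellation is assumed. Note that $\|m\one_{A_l}\|_1\lesssim\theta_l$. If $T\in CZ_p(\theta,1)$ and $f\in\mathcal A(B)$, then $Tf$ is a molecule. For $l=0$ this is the $L^2$ bound, and for $l\ge1$ it follows from \eqref{taylor}. Define
\[
\mu_k=\max_{\sigma\in G,\ |\beta|\le s}\Big|\int_{\sigma\Gamma_{J_k}}m(x)\Big(\frac{x-\sigma z^+}{r_k}\Big)^\beta d\omega(x)\Big| .
\]

\begin{proposition}\label{molnorm}
Assume \eqref{theta}. For every molecule $m$,
\[
1+\|V_0^{-\lambda}m\|_{H^p}^p\sim1+\sum_{k\ge0}\big[(V_k/V_0)^\lambda\mu_k\big]^p,
\]
where both sides may be infinite.
\end{proposition}

The upper bound uses telescoping polynomial projections, as in \cite{TW}. Grouping the points of an orbit scale by scale is also the method used in \cite{DH3} to decompose operator atoms.

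\begin{proof}
Nothing changes if $z$ is replaced by $z^+$, so let $z\in\overline\cC$. We have $(V_k/V_0)^\lambda\lesssim2^{k\NN\lambda}$. By \eqref{theta}, errors of size $O(\Theta_k)$ in $\mu_k$ are therefore harmless. Let $\Gamma=\sigma\Gamma_{J_k}$. Lemma \ref{geom}(a), \eqref{mol} and $\theta_{l-1}\lesssim\theta_l$ give
\begin{equation}\label{tail}
\int_{\Gamma\cap\{d(x,z)\ge c_0r_k/2\}}|m(x)|\Big(1+\frac{\|x-\sigma z\|}{r_k}\Big)^sd\omega(x)\lesssim\Theta_k .
\end{equation}

\emph{Upper bound.} Let $\mathcal E_k$ be the family of sets $E=\sigma\Gamma_{J_k}\cap\{d(x,z)<r_k\}$, $\sigma\in G$. We ignore null sets. Then $\mathcal E_k$ is a partition of $\{d(x,z)<r_k\}$ into at most $|G|$ sets. Each lies in a member of $\mathcal E_{k+1}$, since $J_k\subset J_{k+1}$. By Lemma \ref{geom},
\[
B(\sigma z,c_0r_k)\subset E\subset B(\sigma z,Cr_k).
\]
Let $P_E$ be the orthogonal projection of $L^2$ onto $\one_E\cP_s$. A polynomial in $\cP_s$ exceeds half of its maximal modulus over a ball on a subball of comparable radius. By doubling, a unit vector of $\one_E\cP_s$ thus has coefficients $O(V_k^{-1/2})$ in the basis $((x-\sigma z)/r_k)^\beta$. With \eqref{tail} we get
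\begin{equation}\label{proj}
\|P_Em\|_2\lesssim V_k^{-1/2}\min\{\mu_k+\Theta_k,\ \|m\|_1\}.
\end{equation}

Put $m_{-1}=m$ and
\[
m_k=\sum_{E\in\mathcal E_k}P_Em+m\one_{\{d(x,z)\ge r_k\}},\qquad k\ge0 .
\]
By \eqref{proj}, $m_k\to0$ in $L^2$. The functions $m_{k-1}$ and $m$ have the same moments of order at most $s$ on each $E\in\mathcal E_k$. Hence
\[
m=\sum_{k\ge0}(m_{k-1}-m_k)=\sum_{k\ge0}\sum_{E\in\mathcal E_k}(I-P_E)(\one_Em_{k-1})\quad\text{in }L^2 .
\]
Each summand is orthogonal to $\cP_s$ and is supported in a ball $B(\sigma z,Cr_k)$. Its norm is at most $\|\one_Em_{k-1}\|_2$. This is $O(V_0^{-1/2})$ for $k=0$. For $k\ge1$ it is $O(V_k^{-1/2}(\mu_{k-1}+\Theta_{k-1}))$, by \eqref{mol} and \eqref{proj}. After multiplication by $V_0^{-\lambda}$, the summands are thus multiples of atoms, with coefficients $O(1)$ and $O((V_{k-1}/V_0)^\lambda(\mu_{k-1}+\Theta_{k-1}))$ respectively. This proves the upper bound.

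\emph{Lower bound.} Fix $k$, $\sigma$ and $\beta$. Choose a cutoff $0\le\chi\le1$, smooth at scale $r_k$, which is supported in the union of the balls $B(\sigma\tau z,c_0r_k)$, $\tau\in G_{J_k}$, and equals $1$ on the concentric balls of half the radius. Then $\chi=1$ on $\Gamma\cap\{d(x,z)<c_0r_k/2\}$, and $\supp\chi\subset\overline\Gamma\cap B(\sigma z,Cr_k)$ by Lemma \ref{geom}.

Put $\varphi(x)=\chi(x)((x-\sigma z)/r_k)^\beta$. By \eqref{tail}, the integral in the definition of $\mu_k$ equals $\langle m,\varphi\rangle+O(\Theta_k)$. Also $|\langle m,\varphi\rangle|\lesssim V_k\cM m(x)$ for all $x\in B(\sigma z,2r_k)$. Since $\lambda p+p=1$,
\[
\big[(V_k/V_0)^\lambda|\langle m,\varphi\rangle|\big]^p\lesssim\int_{r_k\le\|x-\sigma z\|<r_{k+1}}\cM(V_0^{-\lambda}m)^p\,d\omega .
\]
Sum over $k$, $\sigma$ and $\beta$, and apply \eqref{max}.
\end{proof}

\subsection{Proof of Theorem \ref{thmHp}}

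Apply Proposition \ref{molnorm} to $m=Tf$ with $f\in\mathcal A(B)$, and group the indices $k$ by the value of $J_k$. We find that $T$ is bounded on $H^p$ if and only if
\[
\sum_{J\subset\Delta}\sum_{\sigma\in G}\sum_{|\beta|\le s}\Big[W_{J,|\beta|}(B)\,\big|\big\langle Tf,(x-\sigma z^+)^\beta\one_{\sigma\Gamma_J}\big\rangle\big|\Big]^p
\]
is bounded uniformly in $B$ and $f$, with the convention $\infty\cdot0=0$. The number of terms is fixed, so each can be considered separately. The terms with $J\ne\Delta$ give (ii).

For large $k$ we have $J_k=\Delta$ and $V_k\sim r_k^{\NN}$. Since $|\beta|\le\NN\lambda$, it follows that $W_{\Delta,|\beta|}(B)=\infty$. As $\Gamma_\Delta=\Omega$, the terms with $J=\Delta$ are bounded exactly when (i) holds. \qed

\subsection{Optimality of the regularity}

The convergence of the integrals defining $T^*x^\beta$ uses $\Theta_0<\infty$. Given this, condition \eqref{theta} is necessary whatever the profile is.

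\begin{proposition}\label{sharp}
Suppose that $\Theta_0<\infty$ and that \eqref{theta} fails. Then there is an operator $T$, belonging to $CZ_p(\theta,\phi)$ for every profile $\phi$, which satisfies \textup{(i)} and \textup{(ii)} and is not bounded on $H^p$.
\end{proposition}

\begin{proof}
Let $g(x)=\theta(1/\|x\|)\|x\|^{-\NN}$ on $\cC\cap\{\|x\|\ge8\}$. On $\cC\cap\{4<\|x\|<8\}$ let $g$ be the polynomial in $\cP_s$ that makes $g\perp\cP_s$. Let $g=0$ elsewhere. Fix a nonzero $\psi\in C_c^\infty(B(0,1))$ and put $Tf=\langle f,\psi\rangle g$. Since $g$ lives in one chamber, all oscillations in (i) and (ii) vanish.

The $L^2$ bound and the size condition are clear. In \eqref{taylor} we may assume that $\|x\|>4$ and that $B(z,r)$ meets $B(0,1)$. Then $d(x,z)\sim\|x-z\|\sim\|x\|$, and the left side is at most
\[
C\min(1,r)^{s+1}\theta(1/\|x\|)\|x\|^{-\NN}\lesssim\theta(r/d(x,z))\,\cK(x,z).
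\]

Take $\alpha\in\Delta$, and $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. For $k\ge3$,
\[
\big|\big\langle g,\langle\alpha,x\rangle^s\chi(2^{-k}x)\big\rangle\big|=\int g(x)\langle\alpha,x\rangle^s\big(1-\chi(2^{-k}x)\big)d\omega(x)\gtrsim2^{ks}\Theta_{k+1}.
\]
So $\cM g(x)\gtrsim2^{-k\NN}\Theta_{k+1}$ for $\|x\|\sim2^k$, and $\|\cM g\|_p=\infty$. Some atom is not orthogonal to $\psi$, and by \eqref{max} its image is not in $H^p$.
\end{proof}

\section{The polynomial criterion}

Throughout this section $n=\lfloor\gamma\rfloor$, so that $s=n+h$.

\subsection{Proof of Theorem \ref{thmPoly}(a)}

Let $T\in CZ_p(\theta,\phi)$ satisfy (i). Let $f\in\mathcal A(B)$, $B=B(z,r)$, and $m=Tf$. Proposition \ref{molnorm} holds for any choice of $\cC$, so we may assume $z\in\overline\cC$. By (i), $\mu_k=0$ when $J_k=\Delta$. By Lemma \ref{geom}(c), it suffices to prove
\begin{equation}\label{goal}
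\sum_{k:\ J_k\ne\Delta}(2^{k\gamma}\mu_k)^p\lesssim1 .
\end{equation}

Since $\gamma\le\NN\lambda$, \eqref{theta} gives $(2^{l\gamma}\theta_l)_l\in\ell^p\subset\ell^1$. If $\gamma$ is an integer, then $\gamma\le s$, and the nonincreasing sequence $g_k=\sum_{l\ge k}2^{l\gamma}\theta_l$ is at most $2^{k\NN\lambda}\Theta_k$. Hence
\begin{equation}\label{gk}
(g_k)_k\in\ell^p\quad\text{and}\quad g_k\lesssim(1+k)^{-1/p}\qquad\text{if }\gamma\in\mathbb Z .
\end{equation}

\emph{Step 1: the mass of $m$ on Euclidean annuli.} For every profile,
\begin{equation}\label{mass}
\int_{A_l\cap\{\|x-z\|\ge r_i\}}|m|\,d\omega\lesssim\theta_l\min\{1,\Phi(2^{l-i})\},\qquad0\le l\le i .
\end{equation}
The bound $\theta_l$ comes from \eqref{mol}, so we may assume that $\phi$ is Dini and $i\ge3$. For $l\ge1$ use \eqref{taylor} and $\phi\lesssim\Phi$. For $l=0$, note that $m$ is given by the kernel outside $\overline B$, and use \eqref{mirror} and $\|f\|_1\le1$.

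For $i\ge1$ let $\nu_i$ be the integral of $|m|$ over $\{r_i\le\|x-z\|<r_{i+1}\}$, and let $\nu_0$ be the integral over $2B$. Let $I$ be the set of $i$ such that $r_i/2<\|z-\sigma z\|<3r_i$ for some $\sigma\in G$. It has at most $3|G|$ elements.

If $i\notin I$ and $i\ge1$, then $d(x,z)\ge r_i/2$ on the $i$th annulus, so $\nu_i\lesssim\theta_i$. Also $\nu_0\lesssim1$. If $i\in I$, then \eqref{mass} and $\Phi\lesssim\Psi$ give
\[
\nu_i\lesssim\sum_{l\le i}\theta_l\Psi(2^{l-i})\lesssim\Psi(2^{-i}).
\]
When $\gamma\in\mathbb Z$, the last inequality is obtained by splitting the sum at $l=i/2$ and using \eqref{gk}. Altogether,
\begin{equation}\label{nu}
2^{i\gamma}\nu_i\lesssim2^{i\gamma}\theta_i+\one_I(i)\,2^{i\gamma}\Psi(2^{-i}).
\end{equation}
In particular $(2^{i\gamma}\nu_i)_i$ is bounded in $\ell^p$.

\emph{Step 2: the moments.} We claim that
\begin{equation}\label{mu}
\mu_k\lesssim\Theta_k+\sum_{i<k}2^{(i-k)(n+1)}\nu_i+\sum_{i\ge k}2^{(i-k)n}\nu_i .
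\end{equation}
By Lemma \ref{geom}(b), $\|x-z\|\ge c_0r_k$ almost everywhere outside $\Gamma_{J_k}$. So if $\sigma\notin G_{J_k}$, then \eqref{tail} bounds the integral defining $\mu_k$ by a multiple of $\Theta_k+\sum_{i\ge k-C}\nu_i$.

If $\sigma\in G_{J_k}$, then $\|\sigma z-z\|\lesssim r_k$, and by expanding the monomial we may assume $\sigma=e$. For $|\beta|\ge n+1$, the integral is at most a multiple of $\Theta_k+\sum_{i\le k+C}2^{(i-k)|\beta|}\nu_i$. For $|\beta|\le n$, use $m\perp\cP_s$ to pass to the complement of $\Gamma_{J_k}$. This gives a multiple of $\sum_{i\ge k-C}2^{(i-k)|\beta|}\nu_i$. The three bounds prove \eqref{mu}.

\emph{Step 3: summation.} Multiply \eqref{mu} by $2^{k\gamma}$. The first term is in $\ell^p$ by \eqref{theta}. Since $n+1>\gamma$, the first sum becomes a convolution of $(2^{i\gamma}\nu_i)_i$ with a geometrically decaying sequence, and so it is bounded in $\ell^p$. The same is true of the second sum if $n<\gamma$. If $n=\gamma$, then \eqref{nu} and \eqref{gk} give
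\[
\sum_k\Big(\sum_{i\ge k}2^{i\gamma}\nu_i\Big)^p\lesssim\sum_kg_k^p+\sum_{i\in I}\sum_{k=0}^i\frac1{1+i}\lesssim1 .
\]
This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thmPoly}(b)}

The maximum defining $\NN'$ is attained at some $J=\Delta\setminus\{\alpha\}$. Fix $z\in\overline\cC$ orthogonal to $J$ with $\langle\alpha,z\rangle=1$, and put $\sigma=\sigma_\alpha$. For $t<1$ we have $J(z,t)=J$ and $V(z,t)\sim t^{\NN'}$. Hence, for small $r$ and $B=B(z,r)$,
\begin{equation}\label{W}
W_{J,n}(B)\sim\Big(\sum_{k:\ r_k<1}(2^{k\gamma}r_k^{-n})^p\Big)^{1/p}\sim\frac1{\Psi(r)} .
\end{equation}

Choose a ball $U$ of radius $4r'\sim r$ with $100U\subset B\cap\cC$, and a standard bump $\psi\in C_c^\infty(\frac12U)$. We define a function $v\ge0$, with integral $c(r)=\int v\,dx$, as follows.
\begin{itemize}
\item If $p<1$, let $c(r)=\min\{r^n,r^h\phi(r)\}$ and $v=c(r)\eta_{r'}$.
\item If $p=1$, so that $n=h=0$, let $v$ be a finite sum $\sum_{l\ge0}a_l\eta_{2^{-l}r'}$ with $0\le a_l\le\phi(2^{-l}r)$ and $c(r)=\sum a_l\sim\min\{1,\Phi(r)\}$.
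\end{itemize}
By Hermite interpolation in one variable, there is a functional
\[
\Lambda P=\sum_{j\le n}p_jP^{(j)}(0)+\sum_{j\le h}p_j'P^{(j)}(1),\qquad p_n=1,
\]
that vanishes on polynomials of degree at most $s$. Define an operator $T_r$ by
\[
T_r^*F(y)=\psi(y)\,\Lambda\big[u\mapsto(v*F)(y-u\langle\alpha,y\rangle\alpha)\big].
\]
Then $T_r^*F=0$ for $F\in\cP_s$. The kernel of $T_r$ is
\[
\frac{\psi(y)}{w(x)}\Big[\sum_{j\le n}p_j(-\langle\alpha,y\rangle)^j(\partial_\alpha^jv)(y-x)+\sum_{j\le h}p_j'(-\langle\alpha,y\rangle)^j(\partial_\alpha^jv)(\sigma y-x)\Big].
\]
The first sum lives on $U\times U$, where $\cK(x,y)\sim w(x)^{-1}\|x-y\|^{-N}$. The second lives on $\sigma U\times U$, where $\|x-y\|\sim1$ and
\[
\cK(x,y)\sim w(x)^{-1}\|x-\sigma y\|^{-N}\phi(\|x-\sigma y\|).
\]
The choice of $v$ gives $|\partial_y^\beta K|\lesssim d^{-|\beta|}\cK$ for $|\beta|\le s+1$. Since $t^{s+1}\lesssim\theta(t)$, Taylor's formula yields \eqref{taylor}. Also $\int|\partial_\alpha^jv|\,dx\lesssim1$ for $j\le\max(n,h)$, so $T_r$ is bounded on $L^2$ by Schur's test. Thus $T_r\in CZ_p(\theta,\phi)$ with constants independent of $r$.

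Take $F=\langle\alpha,x-z\rangle^n\one_{\Gamma_J}$. This is a combination of the test functions in (ii) with $|\beta|=n$, and it vanishes on $\sigma U$. Since $\langle\alpha,y\rangle=1+O(r)$ on $U$,
\[
T_r^*F=c(r)\,\psi\,\big((-2)^nn!+O(r)\big).
\]
The mean oscillation of $\psi$ on $B$ modulo $\cP_s$ is comparable to $1$. By \eqref{W},
\[
W_{J,n}(B)\,\osc_BT_r^*F\gtrsim c(r)/\Psi(r)\qquad\text{for small }r .
\]

Suppose that $c(t_j)/\Psi(t_j)\to\infty$ for some sequence $t_j\to0$. For $\epsilon\in\ell^1$, the operator $T_\epsilon=\sum_j\epsilon_jT_{t_j}$ belongs to $CZ_p(\theta,\phi)$ and satisfies (i). The continuous functionals $\epsilon\mapsto W_{J,n}(B)\langle T_\epsilon f,F\rangle$, with $B=B(z,t_j)$ and $f\in\mathcal A(B)$, have unbounded norms. By the Banach--Steinhaus theorem some $T_\epsilon$ violates (ii), and so it is not bounded on $H^p$.

The polynomial criterion therefore forces $c(r)\lesssim\Psi(r)$ for small $r$. Note that $r^n/\Psi(r)\to\infty$ as $r\to0$. For $p=1$ we conclude that $\Phi\lesssim\Psi$. For $p<1$ we conclude that $r^h\phi(r)\lesssim\Psi(r)$. In this case $\gamma>0$, and integration against $dr/r$ gives (b). \qed

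\subsection{Proof of Theorem \ref{thmPoly}(c)}

If $h=0$, this is part (a). So let $h\ge1$. The hypothesis is then $t^{h+\delta}\lesssim\Psi(t)$, and we have $\NN\lambda\ge s>\gamma$.

Let $T$ satisfy (i). Here $\Delta=\{\alpha\}$, and we must check (ii) for $J=\emptyset$. By symmetry and dilation we may assume that $\langle\alpha,z\rangle=1$ and $r<1$. Put $z^-=z-\alpha$, let $m=Tf$ with $f\in\mathcal A(B)$, and set
\[
M_\beta^\pm=\int_{\pm\cC}m(x)(x-z^\pm)^\beta\,d\omega(x),\qquad|\beta|\le s .
\]
By \eqref{mol}, $|M_\beta^\pm|\lesssim r^{|\beta|}$. In particular $|M_\beta^+|\lesssim\Psi(r)$ for $|\beta|>n$. On $-\cC$ we have $\|x-z\|\gtrsim1$. So \eqref{mass} and \eqref{theta} give, for $|\beta|\ge h$,
\[
|M_\beta^-|\lesssim\sum_l\theta_l\min(1,r_l)^\delta r_l^{|\beta|}\lesssim r^{\min(|\beta|+\delta,\,\NN\lambda)}\lesssim\Psi(r).
\]
By (i), every $q\in\cP_s$ satisfies
\[
0=\langle m,q\rangle=\sum_\pm\sum_{|\beta|\le s}\frac{\partial^\beta q(z^\pm)}{\beta!}M_\beta^\pm .
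\]
The derivatives of $q$ of order at most $n$ at $z^+$, and of order less than $h$ at $z^-$, can be prescribed freely. Indeed, take
\[
q=\langle\alpha,x-z^-\rangle^hq_1+\langle\alpha,x-z^+\rangle^{n+1}q_2,\qquad q_1\in\cP_n,\quad q_2\in\cP_{h-1}.
\]
Thus each remaining moment is a linear combination of those already estimated, with coefficients depending only on $\alpha$, $n$ and $h$. Hence $|M_\beta^\pm|\lesssim\min\{r^{|\beta|},\Psi(r)\}$ for all $|\beta|\le s$.

Finally, Lemma \ref{geom}(c) gives $W_{\emptyset,j}(B)\lesssim r^{-j}$ for $j>\gamma$, and $W_{\emptyset,j}(B)\lesssim1/\Psi(r)$ for $j\le\gamma$. So (ii) holds, and $T$ is bounded on $H^p$ by Theorem \ref{thmHp}. \qed

\end{document}
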